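\documentclass[11pt,letterpaper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\xhdr}[1]{\par\vspace{2mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\outcomes}{\mathcal{O}}
\newcommand{\types}{\mathcal{T}}
\newcommand{\bid}{\mathbf{b}}
\newcommand{\CMON}{\ensuremath{\mathtt{CMON}}\xspace}
\newcommand{\val}[2]{\left\langle #1,\,#2\right\rangle}

\title{Multi-parameter Implicit Payments from a Single Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Babaioff, Kleinberg and Slivkins: every cycle-monotone allocation rule can be turned into a truthful mechanism that calls the rule once and loses an arbitrarily small fraction of the expected welfare. The mechanism and the class of domains are unchanged. The existing proof combines a single-parameter version of the theorem with the characterizations of Myerson and Rochet. We use none of these results. After a one-line density computation, the incentive constraint follows from the definition of cycle-monotonicity, applied to a subdivided triangle whose vertices are the zero type, the rescaled bid and the rescaled true type.

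Separately, we give a short proof of the same authors' impossibility result for ex-post truthful bandit mechanisms.
\end{abstract}

\xhdr{Keywords.} implicit payments, single-call mechanisms, cycle-monotonicity.

\section{Introduction}
\label{sec:intro}

In this paper we show that the main theorem of \citet[Theorem 3.1]{BKS13} can be proved from first principles in about a page. The theorem concerns an allocation rule that can be run only once, as happens when running it means showing ads to users. It says that cycle-monotonicity, which every truthful mechanism requires anyway, is enough to obtain truthful payments from this one run. The mechanism shrinks each bid by a random factor with a small probability $\delta$, runs the rule, and charges each agent her reported value for the outcome. An agent whose bid was shrunk also gets a rebate of $1/\delta$ times that value.

The simplest earlier proof that we know of is the original one, which also appears in the journal paper \citep{BKS15}. It has four steps. It shows that the randomized allocation rule is again cycle-monotone. It attaches a single-parameter domain to each bid vector and applies the main theorem of \citet{BKS10} to that domain. It recovers the expected payments from the characterization of \citet{Myerson} and \citet{AT01}. Finally, it appeals to the theorem of \citet{Rochet}, together with the multi-parameter payment formula. Most of the work is in the results that it quotes.

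\xhdr{A direct argument.}
We compare the utilities of two bids directly. Take an agent with type $x$ who bids $y$. One integral shows that her expected rebate would be the same if it were always paid, without the factor $1/\delta$, but computed after shrinking her bid by a further uniform factor. With the utility written in this way, truthful bidding is optimal separately for each value $s$ of her rescaling factor. To see this, walk around the triangle
\[
0\;\longrightarrow\; sy\;\longrightarrow\; sx\;\longrightarrow\; 0,
\]
in small steps along the first and last sides and in one jump along the middle side. The first two sides add up to $s$ times the utility of bidding $y$. The last side contributes $-s$ times the utility of bidding $x$. Cycle-monotonicity says that the total is at most zero.

Thus we need no single-parameter domains, no cycle-monotonicity of the transformed rule, and no existence or uniqueness theorem for payments. Apart from elementary probability, we use only that a monotone function on $[0,1]$ is Riemann integrable.

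We prove the guarantees on structure, incentives, performance and payments. Three side clauses are misstated in the printed theorem: a constant, the outcome in the bound on transfers, and the hypothesis for ex-post no-positive-transfers. We prove their corrected forms, and show in Section~\ref{sec:statement} that the corrections are needed.

\xhdr{Bandit mechanisms.}
The second contribution of \citet[Theorem 5.1]{BKS13} is that ex-post truthful pay-per-click auctions with several ads per agent are essentially trivial. Their proof for randomized rules tracks errors through three coupled recurrences. In Section~\ref{sec:MAB}, which is independent of the main proof, we replace these by one comparison of an upper and a lower limit.

\xhdr{Related work.}
The mechanism is due to \citet{BKS10,BKS13}, and the explicit form used here was first published by \citet{Shnayder}. Both of our ingredients have clear antecedents. The identity~\eqref{eq:resample} expresses the self-resampling idea of \citet{BKS10,BKS15}, who use it to estimate Myerson's integral. Inequality~\eqref{eq:triangle} says that the usual line-integral payments are truthful, which is one direction of the characterization quoted in \citep{BKS13}. Sums along chains of types go back to \citet{Rockafellar} and \citet{Rochet}, and passing between cycles and path integrals is a standard device; see \citet{AK14} and \citet{BMN17}. Our contribution is the observation that the incentive constraint of the single-call mechanism is an average of instances of~\eqref{eq:triangle}. This makes the rest of the earlier argument unnecessary, and leaves two facts that take a few lines each.

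Several related constructions have different guarantees. Estimating payments from a uniformly shrunk bid goes back to \citet{APTT}, and \citet[Appendix A]{DHKN} describe a multi-parameter version. These procedures make an extra call for each agent and rely on the payment formula. \citet{BKS15} report a simplification by Segal that needs two calls, and one by Hartline that gives Bayesian incentive-compatibility. \citet{WS12} give a single-call reduction for the special case of maximal-in-distributional-range rules. For a recent application of the single-parameter transformation, see \citet{HS26}.

\section{Preliminaries}
\label{sec:prelims}

We work in the model of \citet{BKS13}.

\xhdr{Types, outcomes, and mechanisms.}
A \emph{domain} consists of $n$ agents, an arbitrary set $\outcomes$ of outcomes, and for each agent $i$ a set $\types_i$ of \emph{types}, which are functions $\outcomes\to\R$. Types are \emph{non-negative} if all these functions are. They are \emph{rescalable} if $tx\in\types_i$ whenever $x\in\types_i$ and $t\in[0,1]$. We do not assume that $\types_i$ is convex or finite-dimensional. An \emph{allocation rule} $\mA$ maps a bid vector $\bid=(b_1,\ldots,b_n)\in\prod_i\types_i$ to an outcome, possibly at random. A \emph{mechanism} also charges payments. The utility of an agent is her value for the outcome minus her payment.

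\xhdr{External seed.}
Besides its internal seed, $\mA$ may depend on an independent \emph{external seed} $\omega$, such as the users' clicks, of which a run may reveal only a part. A property holds \emph{stochastically} if it holds in expectation over both seeds, for each admissible distribution of $\omega$. It holds \emph{ex-post} if it holds for each fixed $\omega$, and \emph{universally} if it holds for each fixed internal seed. A mechanism is \emph{information-feasible} if its payments are determined by what it observes in its run. As usual, all maps are taken to be measurable, and expected values and payments to be finite.

\xhdr{Game-theoretic properties.}
A mechanism is \emph{truthful} if, whatever the others bid, each agent maximizes her expected utility by bidding her type. It is \emph{individually rational} if that bid gives her non-negative utility. It is \emph{normalized} if the zero bid pays zero, and \emph{no-positive-transfers} if all expected payments are non-negative.

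The welfare of outcome $o$ is $W_\bid(o)=\sum_i b_i(o)$. The rule $\mA$ is an \emph{$\alpha$-approximation} if $\alpha\,\E[W_\bid(\mA(\bid))]\ge\E[W_\bid(o^*)]$ for every $\bid$ and every feasible outcome $o^*$. Here $o^*$ may depend on $\omega$, and feasibility does not depend on the bids.

\xhdr{Cycle-monotonicity.}
The rule $\mA$ is \emph{cycle-monotone} (\CMON) if for each agent $i$, all bids $\bid_{-i}$ of the others, and each cycle $z_0,z_1,\ldots,z_k=z_0$ of types in $\types_i$, not necessarily distinct,
\begin{equation}\label{eq:CMON}
\sum_{j=0}^{k-1}\E\Big[(z_{j+1}-z_j)\big(\mA(\bid_{-i},z_j)\big)\Big]\le 0 .
\end{equation}
This is the definition in \citep{BKS13}, with the cycle listed in the opposite direction.

\section{The multi-parameter transformation}
\label{sec:transform}

In this section we state the mechanism and prove the main theorem.

\xhdr{The transformation.}
Given $\mA$ and $\delta\in(0,1)$, the mechanism $\mM_\delta$ acts on a bid vector $\bid$ as follows.
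\begin{enumerate}
\item Draw factors $\chi_1,\ldots,\chi_n$, independent of each other and of the seeds of $\mA$. With probability $1-\delta$ let $\chi_i=1$. Otherwise draw $\chi_i$ from the density $(1-\delta)t^{-\delta}$ on $(0,1)$; equivalently, let $\chi_i=\gamma_i^{1/(1-\delta)}$ for a uniform $\gamma_i\in(0,1)$.
\item Call $\mA$ once, and implement $o=\mA(\chi_1b_1,\ldots,\chi_nb_n)$.
\item Charge each agent $i$ the amount $b_i(o)$, less a rebate of $b_i(o)/\delta$ if $\chi_i<1$.
\end{enumerate}

\begin{theorem}[\citealp{BKS13}]\label{thm:main}
Let $\mA$ be a stochastically \CMON allocation rule on any domain with rescalable, non-negative types, and let $\delta\in(0,1)$.
\begin{itemize}
\item[(a)] {\rm [Structure]} $\mM_\delta$ is information-feasible.
\item[(b)] {\rm [Incentives]} $\mM_\delta$ is stochastically truthful, and it is ex-post truthful if $\mA$ is ex-post \CMON. It is universally ex-post individually rational.
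\item[(c)] {\rm [Performance]} For every $\bid$ and $\omega$, the implemented outcome equals $\mA(\bid)$ with probability at least $1-n\delta$. If $\mA$ is an $\alpha$-approximation, then $\mM_\delta$ is an $\alpha/(1-\frac{\delta}{2-\delta})$-approximation.
\item[(d)] {\rm [Payments]} $\mM_\delta$ is stochastically no-positive-transfers, and it is ex-post so if $\mA$ is ex-post \CMON. No run pays agent $i$ more than $b_i(o)(\frac1\delta-1)$, where $o$ is the implemented outcome. $\mM_\delta$ is universally ex-post normalized.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U$ be uniform on $(0,1)$ and independent of $\chi_i$. Given $\chi_i=s$, the product $U\chi_i$ has density $1/s$ on $(0,s)$. Its unconditional density at $t\in(0,1)$ is therefore
\[
(1-\delta)+\int_t^1\frac{\delta(1-\delta)s^{-\delta}}{s}\,ds=(1-\delta)\,t^{-\delta}.
\]
In other words,
\begin{equation}\label{eq:resample}
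U\chi_i\ \text{ is distributed as $\chi_i$ conditioned on $\chi_i<1$.}
\end{equation}

\xhdr{Truthfulness.}
Fix an agent $i$, and fix the bids and factors of the other agents. Let $\bid'_{-i}=(\chi_jb_j)_{j\ne i}$. For a type $z\in\types_i$ and a linear combination $f$ of types in $\types_i$, write
\[
\val{f}{z}=\E\big[f(\mA(\bid'_{-i},z))\big].
\]
This is linear in $f$. The expectation is over both seeds of $\mA$ in the stochastic case, and over its internal seed in the ex-post case; nothing else distinguishes the two cases.

Suppose the agent has type $x$ and bids $y$. The rebate is paid with probability $\delta$, which cancels its factor $1/\delta$. So by~\eqref{eq:resample} her expected utility is
\begin{align}
u(x;y)&=\E\big[\val{x-y}{\chi_iy}\big]+\E\big[\val{y}{\chi_iy}\;\big|\;\chi_i<1\big]\nonumber\\
&=\E\left[\val{x-y}{\chi_iy}+\int_0^1\val{y}{t\chi_iy}dt\right].\label{eq:utility}
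\end{align}
To get $u(x;y)\le u(x;x)$, it thus suffices to show that for each $s\in(0,1]$,
\begin{equation}\label{eq:triangle}
\val{x-y}{sy}+\int_0^1\val{y}{tsy}dt\;\le\;\int_0^1\val{x}{tsx}dt .
\end{equation}
Apply~\eqref{eq:CMON} to the cycle
\[
0,\ \tfrac1N sy,\ \tfrac2N sy,\ \ldots,\ sy,\quad sx,\ \tfrac{N-1}{N}sx,\ \ldots,\ \tfrac1N sx,\ 0,
\]
which lies in $\types_i$ because types are rescalable. Dividing by $s$ gives
\[
\frac1N\sum_{k=0}^{N-1}\val{y}{\tfrac kN sy}\;+\;\val{x-y}{sy}\;-\;\frac1N\sum_{k=1}^{N}\val{x}{\tfrac kN sx}\;\le\;0 .
\]
The two averages are Riemann sums for the integrals in~\eqref{eq:triangle}. Both integrands are monotone: for any type $z$, \eqref{eq:CMON} for the cycle $tz,\,t'z,\,tz$ reads $(t'-t)\big(\val{z}{t'z}-\val{z}{tz}\big)\ge0$. Letting $N\to\infty$ therefore proves~\eqref{eq:triangle}. Averaging $u(x;y)\le u(x;x)$ over the other agents' factors proves truthfulness.

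\xhdr{Payments.}
The payment of agent $i$ is determined by $b_i$, $\chi_i$ and $o$, so $\mM_\delta$ is information-feasible. On every run this payment is zero if $b_i=0$, and is at least $-b_i(o)(\frac1\delta-1)$. The utility of a truthful agent is her rebate, which is never negative. The expected payment for a bid $y$ is $-u(0;y)$, and $u(0;y)\le u(0;0)=0$. Hence no-positive-transfers holds in the same sense as truthfulness. This completes parts (a), (b) and~(d).

\xhdr{Performance.}
With probability $(1-\delta)^n\ge1-n\delta$ all factors equal $1$, and then $o=\mA(\bid)$. Taking means in~\eqref{eq:resample} gives $\frac12\E[\chi_i]=\frac{1-\delta}{2-\delta}$, that is, $\E[\chi_i]=1-\frac{\delta}{2-\delta}$. For any feasible $o^*$, non-negativity and the guarantee of $\mA$ at the rescaled bids give
\[
\E[W_\bid(o)]\;\ge\;\E\Big[\sum_i\chi_ib_i(o)\Big]\;\ge\;\frac1\alpha\,\E\Big[\sum_i\chi_ib_i(o^*)\Big]
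\;=\;\frac1\alpha\Big(1-\frac{\delta}{2-\delta}\Big)\,\E[W_\bid(o^*)].\qedhere
\]
\end{proof}

\subsection{Three corrections to the printed statement}
\label{sec:statement}

Theorem~\ref{thm:main} differs from Theorem 3.1 in the full version of \citep{BKS13} in three places. None of them concerns incentives.

\xhdr{The approximation factor.}
The printed denominator is $1-\frac{2}{1-\delta}$, which is negative for all $\delta\in(0,1)$. The single-parameter theorem from which the bound is derived there has $1-\frac{\delta}{2-\delta}$, as we do.

\xhdr{The bound on transfers.}
The printed bound evaluates $b_i$ at $\mA(\bid)$. The single-parameter theorem evaluates it at the implemented outcome, as we do. For a counterexample to the former, let $\mA$ give one item to the higher of two bidders, and let the bids be $\frac12$ and $1$. Then $b_1(\mA(\bid))=0$. But with positive probability $2\chi_2<\chi_1<1$, and then agent $1$ wins and is paid $\frac12(\frac1\delta-1)>0$. This example also confirms that no-positive-transfers need not hold universally.

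\xhdr{Ex-post no-positive-transfers.}
The printed statement asserts this property without assuming that $\mA$ is ex-post \CMON. If every point mass is an admissible distribution of $\omega$, the assumption is automatic. In general it cannot be dropped. Consider one ad with a value per click in $[0,1]$, and two rounds with the same unknown click probability $\mu$. Let $\mA$ show the ad only in round $1$ if the bid is $1$, and only in round $2$ otherwise. Every bid gets $\mu$ clicks in expectation, so $\mA$ is stochastically \CMON. Now let the bid be $1$, and fix the seed in which only round $2$ would produce a click. The agent pays nothing if $\chi_1=1$, and is paid $\frac1\delta-1$ otherwise. Her expected payment is $-(1-\delta)<0$.

\section{Multi-parameter bandit mechanisms: the impossibility result}
\label{sec:MAB}

In this section we reprove Theorem 5.1 of \citet{BKS13}. The truncated click realizations, the balanced bids and the final hard instance are theirs, as is the argument for parts (a) and (b). The simplification is the limit argument in part~(c).

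\xhdr{Problem formulation.}
In each of $T$ rounds the allocation rule shows one ad or skips the round. The external seed is a \emph{click realization} $\rho$, where $\rho(t,j)\in\{0,1\}$ records whether ad $j$ would be clicked in round $t$. Fix an agent with $m$ ads, and fix the bids of all other agents. Her bid $b\in\R_+^m$ lists a value per click for each of her ads. Let $a_{t,j}(b)$ be the probability that her ad $j$ is shown in round $t$ under $\rho$, and let $a_t(b)\in\R_+^m$ be the vector of these probabilities. This vector depends on $\rho$ only through the rounds before $t$, and $\|a_t(b)\|_1\le1$.

\begin{theorem}[\citealp{BKS13}]\label{thm:MAB}
Suppose that $\mA$ is ex-post \CMON.
\begin{itemize}
\item[(a)] If there are no other agents and $\mA$ never skips, then the allocation does not depend on $b$.
\item[(b)] If $\mA$ is deterministic, then for some finite $B$ the agent's allocation is the same for all $b\in(B,\infty)^m$.
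\item[(c)] For every $\varepsilon>0$ there is a bid $b$ at which, when all ads are always clicked, $\mA$ obtains at most a $\frac1m+\varepsilon$ fraction of the optimal welfare. (Showing a uniformly random ad of the agent obtains at least $\frac1m$ of the value of her best ad.)
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\rho$, a round $t$, an ad $j$, and bids $b,c$ with $c_j>b_j$. Change $\rho$ from round $t$ on, so that the only click in those rounds is on ad $j$ in round $t$. This leaves $a_1,\ldots,a_t$ unchanged. For the new realization, \eqref{eq:CMON} for the cycle $b,c,b$ implies
\begin{equation}\label{eq:MAB}
a_{t,j}(b)-a_{t,j}(c)\;\le\;\frac{\|c-b\|_\infty}{c_j-b_j}\,\sum_{r<t}\|a_r(c)-a_r(b)\|_1 .
\end{equation}
Each part now follows by induction on $t$; for $t=1$ the sum is empty.

\xhdr{Part (a).}
The sum vanishes by induction. So $a_t(b)\le a_t(c)$ whenever $c$ exceeds $b$ in every coordinate, and equality holds because both vectors sum to $1$. Any two bids lie below a common such $c$.

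\xhdr{Part (b).}
By induction the sum vanishes for all $b,c$ in some set $(B,\infty)^m$. Either $a_t$ is zero on this set, or $a_{t,j}(b)=1$ for some $j$ and some $b$ in it. In the latter case~\eqref{eq:MAB} gives $a_{t,j}(c)=1$ for all $c\in(\max b,\infty)^m$, and we replace $B$ by $\max b$. There are finitely many pairs $(t,\rho)$, so one $B$ serves for all of them.

\xhdr{Part (c).}
Fix $\lambda\ge1$ and let $K=\{b\in(0,\infty)^m:\max b\le\lambda\min b\}$. We claim that $a_{t,j}(b)$ converges as $\min b\to\infty$ within $K$. Choose sequences $b^k$ and $c^k$ tending to infinity in $K$ along which $a_{t,j}$ tends to its upper and its lower limit, respectively. Passing to a subsequence of $c^k$, assume $\min c^k\ge2\max b^k$. In~\eqref{eq:MAB} for $b^k$ and $c^k$, the fraction is then at most $2\lambda$, and the sum tends to $0$ by induction. So the upper limit is at most the lower limit, which proves the claim.

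Now take $\rho\equiv1$. Some ad $j$ has $\lim\sum_t a_{t,j}\le T/m$. Bid $\lambda R$ on this ad and $R$ on the agent's other ads, and let $R\to\infty$. The optimal welfare is at least $\lambda RT$, while $\mA$ obtains at most $\lambda R\,(T/m+o(1))+RT+O(1)$; the last term accounts for the other agents. The ratio is at most $\frac1m+\frac1\lambda+o(1)$, and $\lambda$ is arbitrary.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem[Archer and Kleinberg(2014)]{AK14}
A.~Archer and R.~Kleinberg.
Truthful germs are contagious: a local-to-global characterization of truthfulness.
\emph{Games and Economic Behavior}, 86:340--366, 2014.

\bibitem[Archer and Tardos(2001)]{AT01}
A.~Archer and \'E.~Tardos.
Truthful mechanisms for one-parameter agents.
In \emph{IEEE FOCS}, pages 482--491, 2001.

\bibitem[Archer et~al.(2004)]{APTT}
A.~Archer, C.~Papadimitriou, K.~Talwar, and \'E.~Tardos.
An approximate truthful mechanism for combinatorial auctions with single parameter agents.
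\emph{Internet Mathematics}, 1(2), 2004.

\bibitem[Babaioff et~al.(2010)]{BKS10}
M.~Babaioff, R.~Kleinberg, and A.~Slivkins.
Truthful mechanisms with implicit payment computation.
In \emph{ACM EC}, 2010.

\bibitem[Babaioff et~al.(2013)]{BKS13}
M.~Babaioff, R.~Kleinberg, and A.~Slivkins.
Multi-parameter mechanisms with implicit payment computation.
In \emph{ACM EC}, 2013. Full version (May 2013): arXiv:1302.4138.

\bibitem[Babaioff et~al.(2015)]{BKS15}
M.~Babaioff, R.~Kleinberg, and A.~Slivkins.
Truthful mechanisms with implicit payment computation.
\emph{Journal of the ACM}, 62(2), 2015. arXiv:1004.3630.

\bibitem[Berger et~al.(2017)]{BMN17}
A.~Berger, R.~M\"uller, and S.~H. Naeemi.
Characterizing implementable allocation rules in multi-dimensional environments.
\emph{Social Choice and Welfare}, 48, 2017.

\bibitem[Dughmi et~al.(2017)]{DHKN}
S.~Dughmi, J.~Hartline, R.~Kleinberg, and R.~Niazadeh.
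Bernoulli factories and black-box reductions in mechanism design.
In \emph{ACM STOC}, 2017. Full version: arXiv:1703.04143.

\bibitem[Hu and Simchi-Levi(2026)]{HS26}
H.~Hu and D.~Simchi-Levi.
Optimal ex-post monotone allocation in adversarial multi-armed bandits.
arXiv:2612.32604, 2026.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Rochet(1987)]{Rochet}
J.-C. Rochet.
A necessary and sufficient condition for rationalizability in a quasi-linear context.
\emph{Journal of Mathematical Economics}, 16(2):191--200, 1987.

\bibitem[Rockafellar(1966)]{Rockafellar}
R.~T. Rockafellar.
Characterization of the subdifferentials of convex functions.
\emph{Pacific Journal of Mathematics}, 17(3):497--510, 1966.

\bibitem[Shnayder et~al.(2012)]{Shnayder}
V.~Shnayder, J.~Hoon, D.~C. Parkes, and V.~Kawadia.
Truthful prioritization schemes for spectrum sharing.
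In \emph{NetEcon}, 2012.

\bibitem[Wilkens and Sivan(2012)]{WS12}
C.~A. Wilkens and B.~Sivan.
Single-call mechanisms.
In \emph{ACM EC}, 2012. arXiv:1011.6134.

\end{thebibliography}
\end{small}

\end{document}
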